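\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Con}{Con}

\title{Recognition of Curves and Surfaces from a Single Outline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when one picture, taken from a generic position by a pinhole camera with unknown parameters, identifies a real-analytic curve or surface together with the camera. We give a necessary and sufficient condition for all objects except algebraic ones of class at most six. Any arc of the outline determines the object and the camera up to a projective transformation of space, with two types of exceptions. The first consists of objects that are themselves outlines of a homogeneous object in four-dimensional space, and it includes uncountably many inequivalent convex surfaces. The second is an explicit family of generalized surfaces of revolution. In a countable database of non-exceptional objects, twelve generic points of the outline suffice, without any point correspondences. We also prove that the plane sections of a transcendental surface, or of an algebraic surface of degree at least seven with arbitrary singularities, vary in as many moduli as its symmetries allow.

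\medskip\noindent
\emph{Mathematics Subject Classification:} 53A20; 14N05; 32S65; 68T45.
\end{abstract}

\section{Introduction}

A photograph of a wire or of an untextured solid shows a plane curve, the outline. Burdis, Kogan and Hong~\cite{BKH} gave an algorithm that decides whether a rational plane curve is the image of a rational space curve under a camera with unknown position and parameters. Methods for fitting a curved surface to an outline appear in~\cite{FAB,KP}. The purpose of such methods is recognition. However, a successful fit identifies the object and the camera only if nothing else could have produced the same picture.

\begin{problem}\label{prob}
Suppose that the outlines of two objects $Z$ and $Z'$, under cameras $P$ and $P'$ with generic centers, have an arc in common. Must there be a projective transformation $G$ of space that carries a piece of $Z$ onto a piece of $Z'$ and satisfies $P=P'G$?
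\end{problem}

We call $Z$ \emph{recognizable} if the answer is yes for every $Z'$. Precise definitions are given in Section~\ref{sec-objects}. The case $Z'=Z$ says that the picture determines the camera up to the symmetries of $Z$. Our objects are real-analytic curves and non-developable surfaces. They need not be algebraic, closed or in general position. Since only an arc is used, partial occlusion does not matter.

The answer is stated in terms of the \emph{dual surface} of $Z$, which consists of the planes tangent to $Z$. For a connected analytic surface $X\subset\PP^3$, let $\deg X$ be the degree of its Zariski closure if that closure is a surface, and let $\deg X=\infty$ otherwise. Let $\fa(X)\subset\mathfrak{pgl}(4)$ be the Lie algebra of projective vector fields tangent to $X$. The \emph{class} of $Z$ is the degree of its dual surface.

\begin{theorem}[recognition criterion]\label{main}
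An object $Z$ of class at least $7$, possibly infinite, fails to be recognizable if and only if some patch $X$ of its dual surface is of one of the following types.
\begin{enumerate}
\item[\rm(I)] $\fa(X)=0$, and $X$ is a transversal hyperplane section of a hypersurface $Y\subset\R\PP^4$ that is an open piece of an orbit of a three-dimensional Lie subgroup of $\mathrm{PGL}(5,\R)$.
\item[\rm(II)] $\dim\fa(X)=1$, and in suitable homogeneous coordinates $(y_1,y_2,u,v)$ the surface $X$ is given by
\[
Q=\varphi(u,v),\qquad Q\in\{y_1^2+y_2^2,\ y_1^2-y_2^2,\ y_1^2+uy_2\}.
\]
Here $\varphi$ is homogeneous of degree $2$, and $B\varphi$ is a quadratic form for some non-zero linear vector field $B$ in the variables $u,v$.
\end{enumerate}
If $\fa(X)=0$ and $Z'$ is confusable with $Z$, then $Y$ can be chosen so that a patch of the dual surface of $Z'$ is also a hyperplane section of $Y$.
\end{theorem}

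Hyperplane sections are dual to outlines. Thus an object without continuous symmetries can be mistaken for another one only when both are outlines of a single homogeneous object in four-dimensional space. Both types occur (Examples~\ref{ex-convex} and~\ref{ex-rev}). On the other hand, every curve of class at least $7$ and every smooth algebraic surface of degree at least $3$ is recognizable (Corollary~\ref{cor-curves}).

The proof uses a second result, which shows that even for the exceptional objects the camera is determined infinitesimally, up to symmetry. For a plane $H$ transversal to $X$, let $\fa_H(X)$ be the space of sections of $T\PP^3|_H$ that are tangent to $X$ along $X\cap H$. These are the first-order motions of $H$ that do not change its section projectively.

\begin{theorem}[variation of plane sections]\label{var}
Let $X\subset\C\PP^3$ be a connected analytic surface, not necessarily closed, that is not a cone and has $\deg X\ge7$. Then $\dim\fa(X)\le2$, and $\fa_H(X)=\fa(X)|_H$ for a generic plane $H$ meeting $X$. The plane sections of $X$ depend on exactly $3-\dim\fa(X)$ projective moduli.
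\end{theorem}

Earlier uniqueness results concern algebraic surfaces. D'Almeida~\cite{dA} and Forsyth~\cite{For} recover a smooth surface from its outline, Kulikov~\cite{Kul} proves Chisini's conjecture for generic linear projections, and Gallet, Lubbes, Schicho and Vr\v sek~\cite{GLSV} reconstruct surfaces with ordinary singularities. These works use the nodes and cusps of the entire complex outline, and they compare a surface with others of the same kind. They do not apply to transcendental objects or to arbitrary singularities. For smooth curves, Kogan and Olver~\cite{KO} relate the invariants of an object to those of its image from a given center.

Surfaces whose general plane sections are all projectively equivalent, that is, the case of zero moduli, were studied by Fubini~\cite{Fub} and Fano~\cite{Fano}, and later by Pardini~\cite{Par}. Maximal variation of hyperplane sections of smooth varieties is treated in~\cite{Bea,BP,PRT}. Ilardi, Nasrollah Nejad and Tafazolian~\cite{INT} obtain it for smooth surfaces in $\PP^3$ of degree at least $4$, and give criteria for isolated singularities. Theorem~\ref{var} needs a larger degree but no hypothesis on singularities. This is essential here, because dual surfaces typically have nodal and cuspidal curves.

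Our method is to differentiate a family of equivalences between plane sections. This produces polynomial vector fields tangent to $X$, an idea used for Banach's isometric subspace problem by Ivanov, Mamaev and Nordskova~\cite{IMN}. A second differentiation, modeled on the proof of the Grauert--M\"ulich theorem~\cite{OSS}, shows that in the non-trivial cases $X$ is a leaf of an algebraic foliation of degree at most $3$. In degree at most $2$ we apply the classification of Jouanolou~\cite{Jou} and of Cerveau and Lins Neto~\cite{CLN}. In degree $3$ we construct the fourth dimension and the group directly.

Section~\ref{sec-objects} defines objects and outlines. Section~\ref{sec-red} reduces Problem~\ref{prob} to an equivalence problem for plane sections, which is solved in Section~\ref{sec-solve}. Section~\ref{sec-crit} completes the proof of Theorem~\ref{main} and gives examples. Section~\ref{sec-ext} treats outlines sampled at finitely many points, a setting raised in~\cite{BKH}, and lists what remains open. One computation is deferred to Appendix~\ref{app}.

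\section{Objects, cameras and outlines}\label{sec-objects}

Let $V=\R^4$. The scene is $\PP(V^*)$, so that its planes are the points of $\PP(V)$. A \emph{camera} is a linear map $P\colon V^*\to\R^3$ of rank $3$, taken up to a scalar. Its \emph{center} is the point $c=\ker P$. The transpose $P^{T}$ identifies the lines of the image plane with the points of the plane $H=c^\perp\subset\PP(V)$. We use the same letter for a plane and for the corresponding subspace of $V$.

\begin{definition}
An \emph{object} is a connected real-analytic submanifold $Z\subset\PP(V^*)$ that is either a curve not contained in a line or a non-developable surface. Let $\Con Z$ be the set of pairs $(z,x)$ such that $z\in Z$ and the plane $x$ contains the tangent space of $Z$ at $z$. The \emph{outline} of $Z$ under $P$ is
\[
\{Pz \mid (z,x)\in\Con Z,\ x\in H,\ z\ne c\}.
\]
\end{definition}

The outline of a curve is its image, and the outline of a surface is its apparent contour.

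The set $\Con Z$ is a connected analytic surface, and the map $\pi(z,x)=x$ is an immersion outside a proper analytic subset $\Delta$. A \emph{patch} of the dual surface is the image $X$ of a connected open set on which $\pi$ is an embedding. By analytic continuation, $\deg X$ and $\fa(X)$ do not depend on the patch. By biduality, the tangent plane of $X$ at $x$ is $z$, and every non-planar analytic surface is such a patch near its generic point. We call $X$ a \emph{cone} if its tangent planes have a common point, the vertex. This happens exactly when $Z$ is a plane curve.

\begin{definition}
A \emph{match} between $Z$ and $Z'$ is a pair of cameras $(P,P')$ under which their outlines have an arc in common. It is \emph{trivial} if $P=P'G$ for a projective transformation $G$ that maps a non-empty open subset of $Z$ onto an open subset of $Z'$.

The objects are \emph{distinguishable} if there are sets $N,N'\subset\PP(V^*)$ of measure zero such that every match with centers $c\notin N$, $c'\notin N'$ is trivial. Otherwise they are \emph{confusable}. An object is \emph{recognizable} if it is confusable with no object, itself included.
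\end{definition}

\section{Reduction to an equivalence problem for plane sections}\label{sec-red}

By Sard's theorem, there is a null set $N_Z$ such that every center $c\notin N_Z$ has the following properties: $c\notin Z$, the plane $H$ is transversal to $\pi$, the curve $\pi^{-1}(H)$ meets $\Delta$ in a countable set, and $H$ avoids the vertex if the dual surface is a cone.

Two cameras define a projective map $g=P'^{T}(P^{T})^{-1}\colon H\to H'$. We say that $g$ \emph{extends} if it is the restriction of a projective transformation that takes a patch of the first dual surface onto a patch of the second.

\begin{lemma}\label{dual}
Let $c\notin N_Z$ and $c'\notin N_{Z'}$. If $(P,P')$ is a match, then $g$ maps an arc of $X\cap H$ onto an arc of $X'\cap H'$ for some patches $X,X'$. The converse holds if these arcs are not straight. A match is trivial if and only if $g$ extends.
\end{lemma}

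\begin{proof}
Along the curve $\pi^{-1}(H)$ write $x=P^T\nu$. From $x(z)=x(\dot z)=0$ we get $\nu(Pz)=\nu(P\dot z)=\dot\nu(Pz)=0$. So $\nu$ is the tangent line of the outline, and the outline is the envelope of the lines $\nu$. Up to a countable set, the outline is a countable union of embedded analytic arcs that come from patches. Two outlines therefore share an arc exactly when two such arcs overlap. This gives the first two statements. The third follows from biduality, because $P=P'G$ means $g=(G^T)^{-1}|_H$.
\end{proof}

\begin{definition}
Let $U$ be a connected open set of planes, each meeting $X$ transversally in a connected curve $C_H$. A \emph{family of equivalences} from $X$ to $X'$ is an analytic family of projective isomorphisms $g_H\colon H\to\sigma(H)$, $H\in U$, such that $\sigma$ is a diffeomorphism onto an open set of planes transversal to $X'$, and $g_H(C_H)\subset X'$.
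\end{definition}

\begin{proposition}[reduction to families]\label{reduce}
For any two objects there are null sets $N\supset N_Z$ and $N'\supset N_{Z'}$ such that the map $g$ of every match with $c\notin N$, $c'\notin N'$ belongs to a family of equivalences between two patches.
\end{proposition}

\begin{proof}
Consider the manifold of pairs $(H,g)$, where $g$ is a projective embedding of $H$ into $\PP(V)$. The pairs given by Lemma~\ref{dual} lie in countably many locally closed analytic sets of the form
\[
\{(H,g)\mid f'(g\,x(H,t))=0\text{ for all }t\},
\]
where $t\mapsto x(H,t)$ parameterizes a small arc of $X\cap H$ and $f'$ is a local equation of $X'$. Each such set is a countable union of analytic manifolds on which the maps $(H,g)\mapsto H$ and $(H,g)\mapsto g(H)$ have constant rank. Whenever the first map has rank less than $3$, add its image to $N$. Do the same for the second map and $N'$. On the remaining manifolds both maps are submersions. Each of their points lies on a three-dimensional submanifold transversal to the fibers of both maps, and this submanifold is locally a family of equivalences.
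\end{proof}

\section{Solving the equivalence problem}\label{sec-solve}

In this section we complexify. Thus $V=\C^4$, and $X\subset\PP(V)$ is a connected complex analytic surface with
\[
\deg X\ge7 .
\]
We write $\fa=\fa(X)$ and $\TT=T\PP(V)$. The set $U$ is a ball in an affine chart of the space of planes, and each $H\in U$ meets $X$ transversally in a connected curve $C_H$. We shrink $X$ and $U$ when convenient. \emph{Generic} means outside a countable union of proper analytic subsets. For real data, generic planes can be chosen real.

\subsection{The incidence manifold}

Let $F=\{(H,x)\in U\times\PP(V)\mid x\in H\}$, and let $p\colon F\to\PP(V)$ be the projection. Put $I=p^{-1}(X)$ and $D=\ker dp$. On each plane $H\subset F$, the bundle $D$ is the kernel of the evaluation map $T_HU\otimes\OO\to\OO(1)$. Hence $D|_H\cong\Omega^1_H(1)$, and the fibers $D_x$ run through all two-dimensional subspaces of $T_HU$. We use the following standard properties of this stable bundle on $H$ (see~\cite{OSS}):
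\begin{equation}\label{facts}
\begin{gathered}
\det D=\OO(-1),\qquad H^0(D)=0,\qquad \Hom(D,\OO)=T_H^*U,\\
\Hom(D,\OO(k))=\Hom(D,D(k))=0\quad\text{for }k<0 .
\end{gathered}
\end{equation}

A section of $p^*\TT$, or a bundle map into $p^*\TT$, is \emph{tangent to $X$} if its values along $I$ lie in $p^*TX$. Since $p^*\TT$ is trivial on the fibers of $p$, a section $A$ has a derivative $\partial A\colon D\to p^*\TT$ along these fibers. If $A$ is tangent to $X$, then so is $\partial A$.

\begin{lemma}\label{degree}
For generic $H$, the curve $C_H$ lies on no algebraic curve of degree at most $6$.
\end{lemma}

\begin{proof}
The planes for which it does form an analytic subset of $U$. Suppose that this subset is all of $U$. Choose affine coordinates in which $X$ is locally the graph of a function $f(s,t)$ and the planes $s=\mathrm{const}$, $t=\mathrm{const}$ belong to $U$. Then $f$ is holomorphic and algebraic in each variable separately, so it is algebraic~\cite[Chapter~IX]{BM}. By Bertini's theorem, a generic plane section of the Zariski closure of $X$ is irreducible of degree $\deg X\ge7$. This is a contradiction.
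\end{proof}

\begin{lemma}\label{descent}
A meromorphic function on $F$ that is constant along the fibers of $p$ is the pull-back of a rational function on $\PP(V)$.
\end{lemma}

\begin{proof}
The map $p$ is a submersion with convex fibers, so the function descends to $p(F)$. This is a connected neighborhood of a plane $H$, and its complement is compact in $\PP(V)\setminus H\cong\C^3$. By the Hartogs--Levi theorem the function extends meromorphically to $\PP(V)$. It is therefore rational.
\end{proof}

\subsection{Plane fields of small degree}

A \emph{plane field of degree $\delta$} is given by a $1$-form $\omega$ on $V$ that annihilates the Euler field and has coprime homogeneous coefficients of degree $\delta+1$. Its kernel $E\subset\TT$ is a saturated reflexive sheaf of rank $2$ with $c_1(E)=2-\delta$. On a generic plane, $E$ restricts to a saturated locally free subsheaf of $\TT|_H$. We call $X$ an \emph{integral surface} if the pull-back of $\omega$ to $X$ vanishes.

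\begin{lemma}\label{frob}
If $X$ is an integral surface of a plane field of degree $\delta\le3$, then the field is integrable and $\fa=H^0(E)$.
\end{lemma}

\begin{proof}
The form $\omega\wedge d\omega$ is a polynomial of degree $2\delta\le6$ times the contraction of the volume form with the Euler field. This polynomial vanishes on $X$, so it is zero. Likewise, for $\xi\in\fa$ the polynomial $\omega(\xi)$ has degree at most $5$ and vanishes on $X$. Thus $\fa\subset H^0(E)$. The opposite inclusion holds because $\omega\ne0$ at generic points of $X$.
\end{proof}

We use the following classification, due to Jouanolou~\cite{Jou} for $\delta\le1$ and to Cerveau and Lins Neto~\cite{CLN} for $\delta=2$. \emph{Every integrable plane field of degree $\delta\le2$ on $\C\PP^3$ is a limit of fields of the same degree from one of these families:}
\begin{enumerate}
\item[(a)] fields with a first integral $L_1/L_2$, $Q/L^2$, $Q_1/Q_2$ or $C/L^3$, where the letters denote linear, quadratic and cubic forms;
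\item[(b)] pull-backs from $\PP^2$ under a linear projection;
\item[(c)] for $\delta=2$, fields spanned by two projective vector fields (the logarithmic component of type $(1,1,1,1)$ and the exceptional component);
\item[(d)] for $\delta=2$, the fields $\omega=uvQ\,(\lambda_0\,dQ/Q+\lambda_1\,du/u+\lambda_2\,dv/v)$ with $u,v$ linear.
\end{enumerate}

\begin{proposition}\label{two}
Let $X$ be an integral surface of a plane field $E$ of degree $\delta\le2$, and suppose that $X$ is not a cone. Then either $\dim\fa=2$ and $E=\fa\otimes\OO$, or $X$ is of type {\rm(II)} near its generic point, in real coordinates if $X$ is real. In both cases $H^0(E|_H)=\fa|_H$ for generic $H$.
\end{proposition}

\begin{proof}
The field is integrable by Lemma~\ref{frob}. Each of the four families has a property that passes to limits.

In (a), every point lies on a surface $f=0$ of a fixed degree at most $3$ such that $f$ divides $\omega\wedge df$. Such a surface is a union of leaves, so $\deg X\le3$, which is excluded. In (b), a non-zero constant vector field annihilates $\omega$. Then $X$ is a cone, which is also excluded. In (c), we have $h^0(E)\ge2$. In (d), the form can be written as
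\begin{equation}\label{omega}
\omega=\alpha_2\,dQ+(\beta_1Q+\beta_3)\,du+(\gamma_1Q+\gamma_3)\,dv ,
\end{equation}
where $u,v$ are independent, $Q\notin\C[u,v]$, and the Greek letters denote forms in $u,v$ of the indicated degrees. Fix the pencil $\langle u,v\rangle$ and the class of $Q$ modulo $\C[u,v]$, up to a scalar. Then the forms~\eqref{omega} fill a vector space of constant dimension. These data range over a compact space, so~\eqref{omega} also passes to limits. In coordinates $(y_1,y_2,u,v)$, the form~\eqref{omega} annihilates the non-zero traceless linear field
\[
\xi_Q=Q_{y_2}\partial_{y_1}-Q_{y_1}\partial_{y_2}.
\]

Thus $\delta=2$ and $E$ has a non-zero section. A projective vector field that vanishes on a surface is a linear form times a constant vector. Since $X$ is not a cone, our section vanishes only in codimension at least $2$. It gives an exact sequence
\[
0\to\OO\to E\to\mathcal I_\Gamma\to0,\qquad\dim\Gamma\le1 .
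\]
If $\Gamma$ is finite, then $\Ext^1(\mathcal I_\Gamma,\OO)=0$ and the sequence splits. Since $E$ is reflexive, $E\cong\OO^2$, which is the first alternative.

If $\dim\Gamma=1$, then $h^0(E)=h^0(E|_H)=1$ for generic $H$. So $\dim\fa=1$ and~\eqref{omega} holds. The field $\xi_Q$ is tangent to $X$ and annihilates $u,v,Q$. Hence $Q=\varphi(u,v)$ on $X$ near a generic point, with $\varphi$ homogeneous of degree $2$. The Euler condition on~\eqref{omega} gives
\[
2\alpha_2=-\beta_1u-\gamma_1v,\qquad\beta_3=vq,\qquad\gamma_3=-uq
\]
for a quadratic form $q(u,v)$. On $X$ we have $\alpha_2\varphi_u+\beta_1\varphi+\beta_3=0$. Substituting $2\varphi=u\varphi_u+v\varphi_v$ gives
\[
B\varphi=-2q,\qquad B=\beta_1\partial_v-\gamma_1\partial_u .
\]
Here $B\ne0$ because $\omega\ne0$. Also $B$ is not a multiple of the Euler field, because $X$ is not a quadric.

As a linear map, $\xi_Q$ has rank $2$, since $X$ is not a cone. It determines its image $\{u=v=0\}$, and it determines $Q$ modulo $\C[u,v]$ up to a scalar. If $X$ is real, then a multiple of $\xi_Q$ is real. We may then take $u,v,Q,\varphi$ real and replace $B$ by its real or imaginary part. By completing squares, changing a sign and absorbing forms in $u,v$ into $\varphi$, we bring $Q$ to one of the three forms in (II) or to $uy_1+vy_2$. In the last case, $B+l_1\partial_{y_1}+l_2\partial_{y_2}$ annihilates $Q-\varphi$ for suitable linear forms $l_1,l_2$. This contradicts $\dim\fa=1$.
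\end{proof}

\begin{lemma}\label{sym}
If $X$ is not a cone, then $\dim\fa\le2$, and $\fa\otimes\OO\to\TT$ is injective on fibers outside a set of codimension at least $2$.
\end{lemma}

\begin{proof}
As noted above, a non-zero element of $\fa$ vanishes only in codimension at least $2$. It therefore spans a saturated subsheaf $\OO\subset\TT$, so two independent elements are not pointwise proportional. They define a plane field with $c_1\ge0$. Their wedge product is given by cubics and does not vanish on $X$, so $X$ is an integral surface. Now apply Proposition~\ref{two}.
\end{proof}

\subsection{Variation of plane sections}

\begin{proposition}\label{ranktwo}
Let $\mathcal B$ be a vector bundle on $F$ whose restriction to each plane $H$ is isomorphic to $\Omega^1_H(1)$. Let $T\colon\mathcal B\to p^*\TT$ be a map of generic rank $2$ that is tangent to $X$. Then $X$ is an integral surface of a plane field $E$ of degree $\delta\le3$, and $T$ maps $\mathcal B|_H$ into $E|_H$ for generic $H$. This map is an isomorphism if and only if $\delta=3$.
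\end{proposition}

\begin{proof}
The wedge product with $\Lambda^2T$ defines a map
\[
\varpi\colon p^*\TT\to\mathcal L=p^*\det\TT\otimes\det\mathcal B^*,\qquad\mathcal L|_H=\OO(5).
\]
Since $\varpi\circ T=0$, the expression $\beta(\zeta,b)=\varpi(\partial_\zeta(Tb))$ is linear over functions in both $\zeta\in D$ and $b\in\mathcal B$.

The tensor $\beta$ vanishes along $I$. Indeed, at a point of $I$ where $T$ has rank $2$, the kernel of $\varpi$ is the tangent plane of $X$, and $\partial_\zeta(Tb)$ lies in this plane. At the other points $\varpi=0$.

Since $D^*\cong D(1)$ on $H$, we may regard $\beta|_H$ as an element of $\Hom(D,D(6))$. Suppose that it is non-zero for generic $H$. By Lemma~\ref{degree}, it is divisible by a form of degree at least $7$, which contradicts~\eqref{facts}. So $\beta=0$. This means that the image of $T$ is constant along the fibers of $p$. By Lemma~\ref{descent}, it is generically the pull-back of a plane field $E$.

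On $H$ the map $\varpi$ is given by quartics, so for generic $H$ it does not vanish identically on $C_H$. Hence $X$ is an integral surface. Finally, $T$ maps into $E|_H$ because this subsheaf is saturated. The determinant of that map is a non-zero section of $\OO(3-\delta)$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
The bound on $\dim\fa$ is Lemma~\ref{sym}. The spaces $\fa_H(X)$ are cut out by linear conditions that depend analytically on $H$, so they form a vector bundle near a generic plane. It is therefore enough to show that a non-zero section $A$ of $p^*\TT$ tangent to $X$ satisfies $A|_H\in\fa|_H$ for generic $H$.

Suppose first that $A\wedge\partial A=0$. The direction of $A$ is then constant along the fibers of $p$. By Lemma~\ref{descent} it comes from a saturated subsheaf $\OO(k)\subset\TT$, where necessarily $k\le1$. Its restriction to a generic plane has the section $A$, so $k\ge0$. The zeros of $A|_H$ lie on a line and finitely many points, so $\OO(k)$ is tangent to $X$. If $k=1$, then $X$ is a cone. Thus $k=0$, and $A|_H\in\fa|_H$.

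Suppose now that $A\wedge\partial A\ne0$ at some point. For a suitable function $f$ on $U$, the map $T=\partial A+df\otimes A\colon D\to p^*\TT$ has rank $2$ at that point. Apply Proposition~\ref{ranktwo} to $T$. The section $\varpi(A)$ of $\OO_H(5)$ vanishes on $C_H$, so it is zero, and $A|_H\in H^0(E|_H)$. Since $H^0(D)=0$, we have $\delta\le2$. Proposition~\ref{two} now gives $A|_H\in\fa|_H$.

The directions in which the section is constant to first order form the image of $\fa_H(X)$ in $T_HU$. A non-zero element of $\fa$ preserves at most a one-dimensional family of planes, because $X$ is not a cone. Since $\dim\fa\le2$, no such element preserves a generic plane. So the image has dimension $\dim\fa$, and the number of moduli is $3-\dim\fa$.
\end{proof}

\subsection{Families of equivalences}

\begin{theorem}[equivalence criterion]\label{fam}
Let $g$ be a real family of equivalences from $X$ to $X'$, with $\deg X\ge7$. If $X$ is a cone, then so is $X'$, and $g_H$ extends whenever $H$ and $\sigma(H)$ avoid the vertices. If $X$ is not a cone, then one of the following holds:
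\begin{enumerate}
\item[\rm(1)] every $g_H$ extends;
\item[\rm(2)] an open piece of $X$ is of type {\rm(II)};
\item[\rm(3)] an open piece of $X$ is of type {\rm(I)}, and an open piece of $X'$ is a hyperplane section of the same hypersurface $Y$.
\end{enumerate}
\end{theorem}

The map $(H,x)\mapsto(\sigma(H),g_Hx)$ identifies $F$ with the incidence manifold over $\sigma(U)$. Let $p'(H,x)=g_Hx$ and $D'=\ker dp'$. On each plane, $D'$ is a subbundle of $T_HU\otimes\OO$ with the properties~\eqref{facts}. The hypersurface $I$ is open in $p'^{-1}(X')$, so $D'$ is tangent to $I$. Hence
\[
\tau=dp|_{D'}\colon D'\to p^*\TT
\]
is tangent to $X$. The map $\tau$ is the derivative of $g_H^{-1}x'$ as $H$ moves with $x'\in\sigma(H)$ fixed.

\begin{lemma}\label{flat}
Suppose that $X$ is not a cone and that, at generic points of $F$, the values of $\tau$ lie in the span of the vector fields in $\fa$. Then every $g_H$ extends.
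\end{lemma}

\begin{proof}
By Lemma~\ref{sym}, $\fa\otimes\OO_H$ is saturated in $\TT|_H$ for generic $H$. By~\eqref{facts}, the map $\tau|_H$ is then given by an element of $T_H^*U\otimes\fa$. This space injects into $\Hom(D'|_H,\TT|_H)$ for every $H$, again by Lemma~\ref{sym}. So $\tau$ is given on all of $U$ by a holomorphic $1$-form $\theta$ with values in $\fa\subset\mathfrak{sl}(V)$.

Along the fibers of $p'$ we have $dx\equiv\theta x$ modulo $x$. Exterior differentiation shows that the element $(d\theta-\theta\wedge\theta)(D'_x)$ of $\fa$ vanishes at $x$. For generic $x$ this element must be zero. Since the planes $D'_x$ run through all planes of $T_HU$, we get $d\theta=\theta\wedge\theta$. Near any $H_0$ we may therefore write $\theta=d\gamma\,\gamma^{-1}$, where $\gamma$ takes values in the group generated by $\fa$ and $\gamma(H_0)=1$.

The point $\gamma(H)^{-1}g_H^{-1}x'$ depends only on $x'$. By Lemma~\ref{descent} it equals $Gx'$ for a rational map $G$. This map is linear on an open set of planes, so it is linear. If $G$ had rank $3$, then $\gamma(H)^{-1}H$ would be constant, which is impossible because $\dim\fa\le2$. So $G$ is invertible. It maps a piece of $X'$ into $X$, and $G^{-1}$ extends $g_{H_0}$. For real data $\theta$, $\gamma$ and $G$ are real.
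\end{proof}

\begin{proof}[Proof of Theorem~\ref{fam}]
Lemma~\ref{degree} implies $\deg X'\ge7$. Suppose that $X$ is a cone. Projection from the vertex identifies its nearby sections with one another, analytically in $H$. The sections of $X'$ are then identified as well, so $\dim\fa_{H'}(X')\ge3$ for generic $H'$. By Theorem~\ref{var}, $X'$ is a cone. We extend $g_H$ by sending vertex to vertex.

Now let $X$ not be a cone, and consider the generic rank of $\tau$. If it is $0$, Lemma~\ref{flat} applies.

Suppose that it is $1$. On a generic plane, the saturation of the image of $\tau$ is a line bundle $\OO(k)\subset\TT|_H$. Here $k\le1$, and $k\ge0$ by~\eqref{facts}. Also by~\eqref{facts}, the map $D'\to\OO(k)$ can vanish along no curve other than a line. Hence $\OO(k)$ is tangent to $X$ along $C_H$. By Theorem~\ref{var} its sections lie in $\fa|_H$, and Lemma~\ref{flat} applies.

Suppose that it is $2$, and let $E$ be the plane field given by Proposition~\ref{ranktwo}. If $\delta\le2$, then Proposition~\ref{two} gives either (2) or $E=\fa\otimes\OO$. In the latter case Lemma~\ref{flat} applies. If $\delta=3$, then $\tau\colon D'|_H\to E|_H$ is an isomorphism for generic $H$, and $\fa=H^0(E)=0$. Proposition~\ref{lift} below then gives~(3).
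\end{proof}

\subsection{Passing to four-dimensional space}\label{ssec-lift}

We now assume that $\tau\colon D'|_H\to E|_H$ is an isomorphism for generic $H$. For real data the sheaf $E$ is real, and all the choices below can be made over $\R$.

\begin{lemma}\label{sheaf}
There are independent linear forms $x_1,x_2,x_3$ and projective vector fields $A_1,A_2,A_3$ such that $(f_i)\mapsto\sum f_iA_i$ maps the kernel of $(x_1,x_2,x_3)\colon\OO^3\to\OO(1)$ isomorphically onto $E$.
\end{lemma}

\begin{proof}
We use three facts about a reflexive sheaf of rank $2$ on $\PP^3$ from~\cite[Section~2]{Har}: for $k\ll0$ one has $h^1(E(k))=0$ and $h^2(E(k))=c_3$, and $c_3\equiv c_1c_2\pmod 2$. In our case $c_1=-1$ and $c_2=1$, so $c_3\ne0$.

The space $H^1(E|_H(k))$ is one-dimensional for $k=-1$ and zero otherwise. So for $k\ne-1$, multiplication by an equation of $H$ gives a surjection $H^1(E(k-1))\to H^1(E(k))$ and an injection $H^2(E(k-1))\to H^2(E(k))$. It follows that $H^1(E(k))=0$ for $k\le-2$, that $H^2(E(k))=0$ for $k\ge-1$, and that $H^2(E(-2))\ne0$. The exact sequence
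\[
0\to H^1(E(-1))\to\C\to H^2(E(-2))\to0
\]
gives $H^1(E(-1))=0$. Hence $H^1(E(k))=0$ for all $k$.

Consequently the graded modules of sections of $E$ and of $E|_H\cong\Omega^1_H(1)$ have minimal resolutions of the same shape. Thus there is an exact sequence
\[
0\to\OO(-2)\to\OO(-1)^3\to E\to0 .
\]
The entries $x_1,x_2,x_3$ of the first map are independent, since they are independent on $H$. Let $a$ be their common zero. The Koszul complex gives $0\to E\to\OO^3\to\mathcal I_a(1)\to0$. Since $\Ext^1(\mathcal I_a(1),\TT)=H^1(\TT(-1))=0$, the inclusion $E\to\TT$ extends to $\OO^3$.
\end{proof}

Put $W=V\oplus\C e$. Choose a basis $a,e_1,e_2,e_3,e$ of $W$, with the first four vectors in $V$, whose dual coordinates are $x_0,x_1,x_2,x_3,\eps$. Write $\bar x=(x_1,x_2,x_3)$ and identify $\C^3$ with $\langle e_1,e_2,e_3\rangle$.

Represent the fields of Lemma~\ref{sheaf} by endomorphisms of $V$, and add $x_i\,e$ to the $i$-th one. From now on $A_i\colon V\to W$ denotes the resulting map, and $A_0$ is the identity. Then $\eps(A_ix)=x_i$ for $i=1,2,3$. Since $E$ is saturated,
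\begin{equation}\label{indep}
A_0x,\dots,A_3x\ \text{ are independent for $x$ outside a subset of codimension at least $2$ in $V$.}
\end{equation}

\begin{proposition}\label{lift}
The maps $A_1,A_2,A_3$ extend to endomorphisms of $W$ that span a three-dimensional Lie subalgebra of $\mathfrak{pgl}(W)$. Open pieces of $X$ and $X'$ are hyperplane sections of the same three-dimensional orbit $Y$ of this algebra, and $Y$ is transversal to $\PP(V)$.
\end{proposition}

\begin{proof}
Shrink $U$ around a generic plane $H_0$. Write $H=\{x_0+\ell\cdot\bar x=0\}$ and use $\ell\in\C^3$ as coordinates on $U$. By~\eqref{facts}, the map $\tau\colon D'|_H\to E|_H\subset\OO^3$ is given by three $1$-forms $\theta_1,\theta_2,\theta_3$ on $U$. They form a coframe, because the fibers of $E|_H$ span $\C^3$. Let $\partial_1,\partial_2,\partial_3$ be the dual frame.

\emph{Step 1: a moving hyperplane.} Let $V'$ be the vector space of the second surface, and let $\lambda'$ be an equation of $H'=\sigma(H)$ that depends analytically on $H$. Choose an analytic family of linear maps $h\colon V'\to W$ that induce $g_H^{-1}$ on $H'$. For $x'\in H'$, the fiber of $D'$ is the kernel of the covector $d\lambda'(x')$. On this kernel, the $W$-valued covector
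\[
dh\,x'-\sum_{i=1}^3\theta_iA_ihx'
\]
takes values proportional to $hx'$. The factor of proportionality is a map $D'|_H\to\OO$, that is, a $1$-form $\theta_0$. Then $dh\,x'-\sum_{n=0}^3\theta_nA_nhx'$ is a bilinear map on $T_HU\times H'$ that vanishes wherever the non-degenerate pairing $d\lambda'(x')$ does. So it equals $d\lambda'(x')\,w$ for some $w\in W$. After replacing $h$ by $h-w\otimes\lambda'$, we have
\begin{equation}\label{onH}
dh\,x'=\sum_{n=0}^3\theta_nA_nhx'\qquad\text{for }x'\in H'.
\end{equation}

Write $\eps h=\kappa\lambda'$. Applying $\eps$ to~\eqref{onH} gives $\kappa\,d\lambda'(x')=\sum_{i=1}^3 x_i(hx')\,\theta_i$, so $\kappa\ne0$. Hence $h$ is injective, and its image is the kernel of
\[
\psi=x_0+\ell\cdot\bar x+\mu\eps
\]
for some function $\mu$ on $U$. Since $hV'\not\subset V$ and the $\theta_i$ form a coframe, each $A_i$ has a unique extension $\hat A_i\in\mathrm{End}\,W$, depending on $H$, such that
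\begin{equation}\label{conn}
dh=\Theta h,\qquad\Theta=\sum_{n=0}^3\theta_n\hat A_n,\qquad\hat A_0=\mathrm{id}.
\end{equation}
We will show that these extensions are constant. Fix any constant extensions, again denoted by $A_i$, and write $\hat A_i=A_i+w_i\otimes\eps$ with $w_i\colon U\to W$.

\emph{Step 2: the curvature.} By~\eqref{conn}, the form $d\Theta-\Theta\wedge\Theta$ annihilates $\ker\psi$. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and put $C_{ni}=d\theta_n(\partial_j,\partial_k)$. Then
\begin{equation}\label{curv}
\sum_{n=0}^3C_{ni}\hat A_n+(\partial_jw_k-\partial_kw_j)\otimes\eps-[\hat A_j,\hat A_k]+r_i\otimes\psi=0
\end{equation}
for some $r_i\colon U\to W$. On a vector $x\in V$ this reads
\begin{equation}\label{curvV}
[A_j,A_k]x+x_kw_j-x_jw_k=\sum_nC_{ni}A_nx+(x_0+\ell\cdot\bar x)\,r_i .
\end{equation}

Multiply by $x_i$ and sum over $i$. The terms with $w$ cancel. Hence $\sum_ix_i[A_j,A_k]x$ is a combination of the vectors $A_nx$ for $x\in H$, and so for all $x$ in an open subset of $V$. By~\eqref{indep}, the coefficients are rational functions of degree $1$ that are regular outside codimension $2$. They are therefore linear forms $\sum_ic_{ni}x_i+d_nx_0$, and restriction to $H$ gives
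\[
C_{ni}=c_{ni}-d_n\ell_i .
\]

Define constant maps from $V$ to $W$ by
\[
S=\sum_{n=0}^3d_nA_n,\qquad R_i=[A_j,A_k]-\sum_{n=0}^3c_{ni}A_n .
\]
Then $\sum_ix_iR_ix=x_0Sx$. Comparing coefficients, we find that $Sa=0$, that $R_ia=Se_i$, and that $R_ie_n$ is skew-symmetric in $i$ and $n$. A change of the constant extensions by $b_i\otimes\eps$ adds $x_kb_j-x_jb_k$ to $R_ix$. So we may assume that $R_ix=x_0Se_i$. Evaluating~\eqref{curvV} at $x=a$ and at $x=e_k$ now gives
\begin{equation}\label{rw}
r_i=Se_i,\qquad w_j=S(\ell_ke_i-\ell_ie_k)=S(e_j\times\ell).
\end{equation}

\emph{Step 3: the group.} In Appendix~\ref{app} we deduce from~\eqref{indep}, \eqref{conn}, \eqref{curv} and~\eqref{rw} that $S=0$. Hence all $d_n$, $r_i$ and $w_i$ vanish. Equation~\eqref{curv} becomes $[A_j,A_k]=\sum_nc_{ni}A_n$ on $W$. So the $A_n$ span a Lie algebra, and $\Theta$ is a flat form with values in it. Thus $h=\gamma h_0$, where $h_0$ is constant, $\gamma$ takes values in the corresponding group, and $\gamma(H_0)=1$.

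Choose $x\in C_{H_0}$ outside the exceptional set in~\eqref{indep}. The local orbit $Y\subset\PP(W)$ of $x$ has dimension $3$. It is transversal to $\PP(V)$ because $\bar x\ne0$. By Lemma~\ref{sheaf}, the surface $Y\cap\PP(V)$ is tangent to $E$, so it coincides with $X$ near $x$. Finally, for $x'\in X'\cap H'$ near $g_{H_0}x$ we have $h_0x'=\gamma^{-1}hx'\in\gamma^{-1}X\subset Y$. Hence $h_0$ identifies a piece of $X'$ with a piece of $Y\cap\PP(h_0V')$.
\end{proof}

\section{The recognition criterion and examples}\label{sec-crit}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{main}]
If no patch is of type (I) or (II), then Proposition~\ref{reduce}, Theorem~\ref{fam} and Lemma~\ref{dual} show that $Z$ is recognizable. The last statement of the theorem is case (3) of Theorem~\ref{fam}.

For the converse it is enough to construct, for each type, a family of equivalences in which $g_H$ extends only for a null set of planes $H$. Indeed, after shrinking, $X'$ is a patch of the dual surface of some object. Since $\sigma$ is a diffeomorphism, Lemma~\ref{dual} gives non-trivial matches outside any two null sets.

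We need one observation. The projective transformations that take a patch of one dual surface onto a patch of another lie in countably many cosets of the group generated by $\fa(X)$. To see this, decompose their set into countably many connected manifolds, as in the proof of Proposition~\ref{reduce}. A tangent vector to such a manifold gives an element of $\fa(X)$.

\emph{Type (I).} Let $X=Y\cap\PP(V)$, where $V=\ker\eps\subset W=\R^5$, and let $\fg$ be the Lie algebra of the group. The map $\fg\to V^*$, $A\mapsto\eps A|_V$, is injective. Indeed, an element of its kernel preserves $\PP(V)$ and restricts to an element of $\fa(X)=0$, whereas a non-zero element of $\fg$ has no zeros on $Y$. So the induced map $\fg\to H_0^*$ is an isomorphism for a generic plane $H_0$.

By the implicit function theorem, for a hyperplane $V'$ near $V$ and for $H$ near $H_0$, there is a unique group element $\gamma(H)$ near the identity with $\gamma(H)H\subset V'$. The map $\sigma(H)=\gamma(H)H$ is the identity when $V'=V$, so it is a local diffeomorphism. Thus $g_H=\gamma(H)|_H$ is a family of equivalences from $X$ to $X'=Y\cap\PP(V')$. Hyperplanes depend on four parameters, so we may choose $V'$ outside the orbit of $V$.

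Suppose that $g_H$ extends on a set that is not null. By the observation and by analyticity, there is a single $G$ with $\gamma(H)x=Gx$ for all $x\in H\in U$. Since $\fg$ has no zeros on $Y$, the form $d\gamma$ vanishes on $D_x$ for all $x\in C_H$. These planes span $T_HU$. Hence $\gamma$ is constant and $V'=\gamma V$, a contradiction.

\emph{Type (II).} Let $\mathcal Q$ be the three-dimensional space of quadratic forms in $u,v$. Substitute the equation $y_2=\alpha y_1+l(u,v)$ of a generic plane into $Q=\varphi$ and complete the square. In linear coordinates $(w,u,v)$ on $H$, the section becomes
\[
\eta w^2=f_H(u,v),\qquad\eta=\pm1,\qquad f_H\in\varphi+\mathcal Q .
\]
Here $f_H=\varphi\mp l^2/(1\pm\alpha^2)$ if $Q=y_1^2\pm y_2^2$, and $f_H=\varphi+\alpha^2u^2/4-ul$ if $Q=y_1^2+uy_2$. In each case the functions $f_H$ sweep out a surface $\Sigma\subset\varphi+\mathcal Q$.

The flow $b_s$ of $B$ acts locally on $\varphi+\mathcal Q$. The kernel of $B$ on $\mathcal Q$ has dimension at most $1$, so $Bf_{H_0}\ne0$ for generic $H_0$. Choose a non-zero linear form $l_0(u,v)$ that does not divide the quadratic form $Bf_{H_0}$. For $q\in\mathcal Q$ near $f_{H_0}-\varphi+\eta l_0^2$, let
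\[
X'=\{\eta(y_1^2+y_2^2)=\varphi+q\}.
\]
Its section by the plane $y_2=l'(u,v)$ is $\eta y_1^2=\varphi+q-\eta l'^2$. By the choice of $l_0$, the implicit function theorem solves the equation
\[
f_H=(\varphi+q-\eta l'^2)\circ b_s
\]
for $s=s(H)$ near $0$ and $l'=l'(H)$ near $l_0$. This gives equivalences $g_H$ that act on $(u,v)$ by $b_{s(H)}$.

By Theorem~\ref{var}, the map $H\mapsto l'(H)$ has generic rank $2$. Compose $g_H$ with a rotation of $(y_1,y_2)$ through an angle that completes $l'$ to a local coordinate system on $U$. We obtain a family of equivalences from $X$ to $X'$.

If $s(H)$ is constant, then $\Sigma$ is a piece of a quadric cone with vertex $(\varphi+q)\circ b_s$. This confines $q$ to a curve in $\mathcal Q$. So we may choose $q$ with $s(H)$ non-constant.

An extension of $g_H$ conjugates the generator $\xi_Q$ of $\fa(X)$ to a multiple of the rotation field of $X'$. It therefore preserves $\{u=v=0\}$ and induces a projective transformation of $(u:v)$. The flow of $\xi_Q$ fixes $u$ and $v$, so by the observation only countably many such transformations occur. On the other hand, $B$ is not a multiple of the Euler field, because $X$ is not a quadric. Hence $g_H$ can extend only on countably many level sets of $s$.
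\end{proof}

\subsection{Examples}

\begin{example}[convex surfaces with the same outlines]\label{ex-convex}
Let $a_0,\dots,a_3$ be positive numbers that are linearly independent over $\mathbb Q$. In the tetrahedron $x_i>0$, $\sum x_i=1$, consider the level surfaces
\[
X_k=\Big\{\sum a_i\log x_i=k\Big\}.
\]
For $k$ below the maximum of this function they are closed analytic surfaces of positive curvature, and so are their duals $Z_k$. On the plane $H=\{\sum\beta_ix_i=0\}$, the map $x_i\mapsto(1+t\beta_i)x_i$ preserves $\sum x_i$. For small $t$, it carries $X_k\cap H$ onto a plane section of $X_{k'}$, where
\[
k'=k+\sum a_i\log(1+t\beta_i).
\]
If $\sum a_i\beta_i\ne0$, every $k'$ near $k$ occurs. So $Z_k$ and $Z_{k'}$ have identical complete outlines from open sets of viewpoints.

The surfaces $X_k$ are leaves of a plane field of degree $3$. Its only algebraic leaves are the four faces of the tetrahedron and the plane at infinity. Indeed, on the normalization of any other algebraic leaf, taking residues would give $\sum a_i\operatorname{ord}x_i=0$ along every curve, and all $x_i$ would be constant. Thus $X_k$ is Zariski dense. Any equivalence between pieces of $X_k$ and $X_{k'}$ therefore preserves the plane field and permutes these five planes. There are only finitely many such maps. Hence $\fa(X_k)=0$, and the $Z_k$ represent uncountably many projective classes. They are of type (I), with $Y=\{\prod(x_i/x_4)^{a_i}=e^k\}$ and a group of diagonal matrices.
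\end{example}

\begin{example}[surfaces of revolution]\label{ex-rev}
For irrational $\alpha$, consider the transcendental surface
\[
y_1^2+y_2^2=u^\alpha v^{2-\alpha}+u^2+v^2,\qquad u,v>0,
\]
and let $B=(2-\alpha)u\partial_u-\alpha v\partial_v$. The surface is a leaf of a field of the form (d). By Lemma~\ref{frob}, its infinitesimal symmetries preserve the planes $u=0$, $v=0$ and the quadric $y_1^2+y_2^2=u^2+v^2$. So they are the rotations of $(y_1,y_2)$, and the surface is of type (II).
\end{example}

\begin{example}[small class]\label{ex-small}
The twisted cubic, which is the main example in~\cite{BKH}, has class $4$. From an open set of centers its image is a cubic with a real node, and all such cubics are projectively equivalent. So it is confusable with a plane nodal cubic. Its symmetry algebra has dimension $3$, and it is of neither type. Thus the bound $7$ in Theorem~\ref{main} cannot be lowered below $5$.
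\end{example}

\begin{corollary}\label{cor-curves}
Every analytic curve of class at least $7$ is recognizable. So is every open piece of a real algebraic surface of degree at least $3$ whose complexification is smooth.
\end{corollary}

\begin{proof}
A smooth surface of degree $d\ge3$ has class $d(d-1)^2\ge12$ and no infinitesimal projective symmetries. The dual surface of a plane curve is a cone, so it has $\dim\fa\ge4$ and is of neither type. A non-planar curve is not of type (II): it would be invariant under the transpose of $\xi_Q$, whose orbits are planar because $\xi_Q$ has rank $2$. It remains to exclude type (I) for smooth surfaces and for non-planar curves.

Let $A_1,A_2,A_3$ be a basis of $\fg$. We saw above that the forms $x_i=\eps A_i|_V$ are independent. Let $a$ be their common zero. Choose $e\in W$ with $\eps(e)=1$, and write $A_ix=A_i^Vx+x_ie$ for $x\in V$. The tangent hyperplane $\tilde z$ of $Y$ at $x\in X$ restricts on $V$ to the point $z\in Z$, and
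\begin{equation}\label{ztilde}
z(A_i^Vx)+x_i\,\tilde z(e)=0,\qquad i=1,2,3 .
\end{equation}
The quantity $\tilde z(e)$ is not a linear function of $z$. Otherwise we could choose $e$ so that $\tilde z(e)=0$. Then each $A_i^V$ would lie in $\fa(X)=0$, and the orbit of $x$ would have dimension at most $1$.

Let $Z$ be a smooth surface. Its Gauss map is finite, so~\eqref{ztilde} defines $\tilde z(e)$ as a section of $\OO(1)$ on the complexification, outside the finitely many points where $x=a$. This section extends over those points and is a linear form. This is a contradiction.

Let $Z$ be a non-planar curve $z(t)$. Then $X$ is ruled by the lines $\langle z,\dot z\rangle^\perp$. A generic ruling avoids $a$, so $x\mapsto(x_1,x_2,x_3)$ has rank $2$ on it. By~\eqref{ztilde}, $\tilde z$ is then constant along the ruling and depends only on $t$. Hence
\[
\tilde zA_i=\alpha_i\tilde z+\beta_i\dot{\tilde z}+\gamma_i\eps .
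\]
Differentiating this relation and using that $\fg$ is closed under brackets, we get $\gamma_ix_j-\gamma_jx_i\in\langle z,\dot z\rangle$. If some $\gamma_i\ne0$, these forms span a two-dimensional space that annihilates $a$. Then $z(a)=0$, and $Z$ is planar. So all $\gamma_i$ vanish, and $\fg$ is tangent to the curve $\tilde z(t)$.

This curve spans $W^*$, because $\tilde z(e)$ is not linear in $z$. Therefore $\fg$ acts faithfully on it. A three-dimensional Lie algebra of vector fields on a curve has complexification $\mathfrak{sl}_2$, and the stabilizer of a generic point is a Borel subalgebra. So $\tilde z(t)$ lies on a rational normal quartic. Its projection $Z$ is rational of degree at most $4$ and has class at most $6$, a contradiction.
\end{proof}

A smooth algebraic curve of degree $d$ and genus $g$ has class $2d+2g-2$. The corollary therefore covers all such curves other than lines, conics, cubics and rational quartics.

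\section{Extensions}\label{sec-ext}

\subsection{Recognition from finite lists of points}

In practice an outline is known through a sample of its points. As pointed out in~\cite[Section~6]{BKH}, such a sample need not be the image of any chosen sample of the object. The next result uses no correspondences. The number twelve exceeds the dimension of the space of cameras by one.

\begin{corollary}[twelve points suffice]
For every countable collection of recognizable objects there is a null set $N$ of centers with the following property. Let $Z$ belong to the collection, and let $P$ have its center outside $N$. Then almost every choice of twelve points on the outline of $Z$ identifies the object and the camera: if $Z'$ belongs to the collection, $P'$ has its center outside $N$, and the outline of $Z'$ under $P'$ contains these points, then $(P,P')$ is a trivial match.
\end{corollary}

\begin{proof}
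Let $N$ be the union of the sets $N_Z$ and of the null sets for all pairs in the collection. The outlines under consideration are covered by countably many analytic families $\rho(P',t)$ of parameterized curves. Choose twelve such families $\rho_i$ for the same object $Z'$, and twelve embedded analytic arcs $\alpha_i$ of the outline of $Z$. There are countably many choices to consider. Decompose the analytic set
\[
\{(P',t_1,\dots,t_{12},s_1,\dots,s_{12})\mid\rho_i(P',t_i)=\alpha_i(s_i)\text{ for all }i\}
\]
into countably many manifolds on which the projections to $P'$ and to $s$ have constant rank.

Those on which the projection to $s$ has rank less than $12$ account for a null set of samples. On the others, the projection to $P'$ has rank at most $11$. So through each point there passes a curve along which $P'$ is constant and some $s_i$ is not. The outline of $Z'$ under $P'$ then contains a subarc of $\alpha_i$. Thus $(P,P')$ is a match, and it is trivial by the choice of $N$.
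\end{proof}

\subsection{Remaining problems}

We have not classified the confusable algebraic objects of class at most $6$, and we do not know whether Theorem~\ref{main} holds in classes $5$ and $6$. Parallel projections have their centers in a plane, which is a null set, so they need a separate analysis. Finally, our results concern exact data. An estimate of the error in the camera in terms of the error in the outline would have to degenerate near the objects of types (I) and (II) as soon as the object is also unknown. Finding such an estimate is a natural next step toward the object/image distance asked for in~\cite{BKH}.

\appendix
\section{Appendix}\label{app}

We prove that $S=0$ in Step~3 of Proposition~\ref{lift}. We keep the notation of Section~\ref{ssec-lift}. In particular, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

Suppose that $S\ne0$. By~\eqref{indep}, the map $S$ has rank at least $2$. Since $Sa=0$, its restriction to $\C^3$ has the same rank, and $d=(d_1,d_2,d_3)\ne0$. For $y\in\C^3$ we have $\eps(Sy)=d\cdot y$, so~\eqref{rw} gives $\eps(w_i)=(\ell\times d)_i$. For $1\le n,i\le3$ put
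\[
M_{ni}=x_n(A_ia),\qquad m_i=\sum_n\ell_nM_{ni}.
\]
Applying $\eps$ to $R_ia=Se_i$ gives
\begin{equation}\label{skew}
d_i=M_{jk}-M_{kj}.
\end{equation}

We write $\equiv$ for equality modulo polynomials of degree at most $1$ in $\ell$. From $\psi h=0$, $\psi(a)=1$ and~\eqref{conn} we get $d\psi=-\psi\Theta+\psi(\Theta a)\,\psi$. Evaluating this on $e_1,e_2,e_3$ and on $e$ gives
\begin{align}
\partial_i\ell&\equiv m_i\ell-\mu e_i,\label{dl}\\
\partial_i\mu&=-\psi(A_ie+w_i)+\psi(A_ia)\,\mu .\label{dmu}
\end{align}

Now apply~\eqref{curv} to the vector $e$. By~\eqref{rw} and~\eqref{dl}, its four terms are
\begin{align*}
\textstyle\sum_nC_{ni}\hat A_ne&\equiv-\ell_i\,S(d\times\ell),\\
\partial_jw_k-\partial_kw_j=S(e_k\times\partial_j\ell-e_j\times\partial_k\ell)&\equiv S\big(\ell_im-(m\cdot\ell)e_i+2\mu e_i\big),\\
-[\hat A_j,\hat A_k]e\equiv\eps(w_j)w_k-\eps(w_k)w_j&=-\ell_i\,S(d\times\ell),\\
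\psi(e)\,r_i&=\mu\,Se_i .
\end{align*}
Adding them, we obtain
\[
\ell_i\,S(m-2\,d\times\ell)+(3\mu-m\cdot\ell)\,Se_i\equiv0,\qquad i=1,2,3 .
\]
Hence $\mu$ is a polynomial in $\ell$ of degree at most $2$. Let $\mu_2$ be its quadratic part. For every $\ell$, the linear map
\[
y\mapsto(\ell\cdot y)\,S(m-2\,d\times\ell)+(3\mu_2-m\cdot\ell)\,Sy
\]
is zero. Its first summand has rank at most $1$, while $S$ has rank at least $2$. Therefore
\begin{equation}\label{top}
3\mu_2=m\cdot\ell,\qquad S(m-2\,d\times\ell)=0 .
\end{equation}

Both sides of~\eqref{dmu} are now polynomials in $\ell$. Using~\eqref{dl} and comparing their cubic parts, we get
\[
2\mu_2m_i-\mu_2\frac{\partial\mu_2}{\partial\ell_i}=\mu_2\big(m_i-(\ell\times d)_i\big).
\]
Multiply by $\ell_i$ and sum over $i$. This gives $\mu_2(m\cdot\ell-2\mu_2)=0$, so $\mu_2=0$ by~\eqref{top}. Thus $m\cdot\ell=0$, which means that $M$ is skew-symmetric. By~\eqref{skew}, we then have $m=\frac12\,d\times\ell$. The second equation in~\eqref{top} now says that $S$ vanishes on the two-dimensional space $d\times\C^3$. So $S$ has rank at most $1$, a contradiction. Hence $S=0$.\qed

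\end{document}
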